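# Light Sets for Polynomial Time Reasoning: the Theorems of Light Affine Set Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

*We determine the arithmetical strength of Light affine set theory (LAST), the naive set theory built on Light affine logic. Its provably total functions are known to be the polytime ones. We show that its $\forall\exists$ theorems with polytime matrix are exactly those of Cook's feasible arithmetic PV. Hence the algorithms whose termination LAST proves are exactly those which PV proves polytime. Finally we establish that LAST proves its own consistency, although it does not prove that of Robinson's arithmetic in the same form.*

## 1 Introduction

Light logics enforce polynomial time through the structure of proofs, with no explicit bounds [10, 1]. Baillot and Terui turned this principle into a type system for lambda-calculus, DLAL [3]. Among the attractions of the approach they mention that it extends to a consistent naive set theory, in which one may reason about polynomial time. This theory was proposed by Girard [10] and developed by Terui under the name LAST [19]. Its provably total functions are the polytime functions.

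That result concerns functions. It is obtained by running a Turing machine against a clock, without proving what the machine computes or that the clock is long enough. The arithmetics of [5, 2] are also measured by their provably total functions. To our knowledge, the following questions have remained open:

- First, which *theorems* does light logic prove? Its induction principle is very restrictive, and it is not clear that the usual feasible arguments survive.
- Second, which *algorithms* can it certify? The loss of natural algorithms is the standard objection to implicit complexity. Complete systems exist, but they rely on an oracle for arithmetical facts [9].
- Third, does Gödel's second theorem apply? Beklemishev and Shamkanov showed that its proof uses contraction, gave a propositional system where it fails, and asked for a mathematical example [4]. The self-verifying theories of Willard [22] and Pakhomov [17] give up the totality of multiplication or of successor.

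We answer these questions by comparing LAST with Cook's theory PV [7], the reference system for polynomial time reasoning. Let $W$ be the set of binary words of LAST, and read $t\Downarrow v$ as "the polytime program $t$ evaluates to $v$". We prove:

- PV proves $\forall x\exists y.\,t(x,y)=\varepsilon$ if and only if LAST proves $\forall x\in W.\,\S^k\,\exists y\in W.\,t(x,y)\Downarrow\varepsilon$ for some $k$ (Theorem 15).
- LAST proves that a Turing machine halts on all inputs if and only if PV proves that it runs in polynomial time (Corollary 16).
- LAST proves $\forall x\in W.\,\S^k\,\neg\mathrm{Proof}(x)$ for some $k$, where $\mathrm{Proof}(x)$ says that $x$ is a LAST derivation of absurdity (Theorem 17).

Thus a theory can contain all the $\forall\exists$ theorems of PV, the totality of multiplication included, and still verify itself.

Several ingredients come from earlier work. Paying for iteration with a stock of copies is in the spirit of [11, 15, 13], and our classes of short words resemble definable cuts [16, 21]. Consistency by shrinking proofs goes back to Grishin [12] (see [20] for a recent account), and normalization by levels to [10, 18].

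## 2 Background on Light affine set theory

**Notations.** The index $i$ ranges over $\{0,1\}$. We write $A^{\otimes r}$ for $r$ copies of $A$ joined by $\otimes$, and $A\dashv\vdash B$ for derivability in both directions. As in DLAL, $A\Rightarrow B$ stands for $!A\multimap B$.

### 2.1 Light affine set theory

Terms and formulas are given by:
$$t,u::=x\mid\{x\,|\,A\}\qquad A,B::=t\in u\mid A\multimap B\mid\ !A\mid\S A\mid\forall x.A$$
The rules are on Figure 1. Derivations are trees whose sequents are written out in full.

$$\frac{}{A\vdash A}\qquad\frac{\Gamma\vdash A\quad A,\Delta\vdash C}{\Gamma,\Delta\vdash C}\qquad\frac{\Gamma\vdash C}{A,\Gamma\vdash C}\qquad\frac{!A,!A,\Gamma\vdash C}{!A,\Gamma\vdash C}$$

$$\frac{\Gamma\vdash A\quad B,\Delta\vdash C}{A\multimap B,\Gamma,\Delta\vdash C}\qquad\frac{A,\Gamma\vdash B}{\Gamma\vdash A\multimap B}\qquad\frac{B\vdash A}{!B\vdash\ !A}\qquad\frac{\Gamma,\Delta\vdash A}{!\Gamma,\S\Delta\vdash\S A}$$

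$$\frac{A[t/x],\Gamma\vdash C}{\forall x.A,\Gamma\vdash C}\qquad\frac{\Gamma\vdash A}{\Gamma\vdash\forall x.A}\qquad\frac{A[t/x],\Gamma\vdash C}{t\in\{x|A\},\Gamma\vdash C}\qquad\frac{\Gamma\vdash A[t/x]}{\Gamma\vdash t\in\{x|A\}}$$

**Figure 1. Sequent calculus for LAST.** In the ! rule $B$ may be absent. In the right rule for $\forall$, $x$ is not free in $\Gamma$.

Fix a closed term $t_0$. Absurdity is $\mathbf 0=\forall x.\,t_0\in x$, and $\neg A$ is $A\multimap\mathbf 0$. The connectives $\otimes,\oplus,\exists$ have their usual second-order definitions, with $t_0\in x$ as propositional variable. Equality $t=u$ is $\forall x(t\in x\multimap u\in x)$. We use the following facts.

**Proposition 1 ([10, 19])**

1. *The connectives $\otimes,\oplus,\exists,\mathbf 0$ obey the rules of affine logic.*
2. *We have $\vdash t=t$, and $t=u,A[t/x]\vdash A[u/x]$, and $t=u\vdash(t=u)^{\otimes2}$.*
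3. *There are a closed term $\varepsilon$ and terms $S_0x,S_1x$, containing $x$ once, such that $S_ix=\varepsilon\vdash\mathbf 0$, $\ S_0x=S_1y\vdash\mathbf 0$ and $S_ix=S_iy\vdash x=y$.*
4. *(Fixed points) For any formula $C(\vec x)$ containing a predicate letter $P$ of arity $|\vec x|$, there is a formula $F(\vec x)$, with the same parameters, such that $F(\vec x)\dashv\vdash C[F/P]$.*

By (3) and (4), formulas can be defined by recursion on a word argument. We write $\underline a$ for the term denoting a word $a$, and $\top$ for $\varepsilon=\varepsilon$. The set of words is
$$W=\{x\mid\forall p\,(\mathrm{St}_0\Rightarrow\mathrm{St}_1\Rightarrow\S(\varepsilon\in p\multimap x\in p))\},$$
where $\mathrm{St}_i=\forall y(y\in p\multimap S_iy\in p)$. We have $\vdash\varepsilon\in W$ and $x\in W\vdash S_ix\in W$. Instantiating $p$ gives *light induction*, in which $B$ may be absent:

> if $\vdash A(\varepsilon)$ and $B\vdash\forall y(A(y)\multimap A(S_iy))$ for both $i$, then $!B,\,x\in W\vdash\S A(x)$.

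Bounded quantifiers $\forall x\in W$ and $\exists x\in W$ are formed with $\multimap$ and $\otimes$ respectively.

### 2.2 Feasible arithmetic

We present PV on words, as in Cook's dyadic notation, with the form of limited recursion of [8]. Terms are built from variables, $\varepsilon$, $S_0$, $S_1$ and function symbols. Each symbol is introduced by equations
$$f(\varepsilon,\vec y)=t_\varepsilon,\qquad f(S_ix,\vec y)=t_i[f(x,\vec y)/z],$$
where $t_\varepsilon(\vec y)$ and $t_i(x,\vec y,z)$ are terms over earlier symbols. The basic symbols are:

| $f$ | $t_\varepsilon$ | $t_i$ |
|---|---|---|
| $\mathrm{tl}(x)$ | $\varepsilon$ | $x$ |
| $\mathrm{if}(x,y_1,y_2)$ | $y_1$ | $y_2$ |
| $\mathrm{drop}(x,y)$ | $y$ | $\mathrm{tl}(z)$ |
| $\mathrm{cat}(x,y)$ | $y$ | $S_iz$ |
| $\mathrm{rep}(x,y)$ | $\varepsilon$ | $\mathrm{cat}(y,z)$ |

All other symbols come from *limited recursion*, where $t_i=\mathrm{if}(\mathrm{drop}(k_i,h_i),h_i,k_i)$ and $z$ does not occur in $k_i$. So the new value is $h_i$ when it is no longer than $k_i$, and $k_i$ otherwise. The terms denote exactly the polytime functions.

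PV is the classical first-order theory whose axioms are these equations, the freeness of $\varepsilon,S_0,S_1$, and induction on notation for quantifier-free formulas. Buss's theory $S^1_2$ extends the induction to $\Sigma^b_1$ formulas.

**Theorem 2 ([6, 8])** *If $S^1_2$ proves $\forall x\exists y.\,t(x,y)=\varepsilon$, then PV proves $t(x,g(x))=\varepsilon$ for some term $g$.*

A PV term is read in LAST as a program. We set $x\Downarrow v:=(v=x)$, $\ \varepsilon\Downarrow v:=(v=\varepsilon)$, $\ S_it\Downarrow v:=\exists w(t\Downarrow w\otimes v=S_iw)$, and
$$f(\vec t\,)\Downarrow v:=\exists\vec w\,(\vec t\Downarrow\vec w\otimes F(\vec w,v)).$$
The *graph* $F$ of $f$ is a fixed point that transcribes its equations:
$$F(x,\vec y,v)\dashv\vdash(x=\varepsilon\otimes t_\varepsilon\Downarrow v)\oplus\bigoplus_i\exists x',z\,\big(x=S_ix'\otimes F(x',\vec y,z)\otimes t_i[x'/x]\Downarrow v\big).$$
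Graphs of basic symbols are written Cat, Rep, and so on. The sentences we study are
$$T_k(t)\ :=\ \forall x\in W.\,\S^k\,\exists y\in W.\,t(x,y)\Downarrow\varepsilon.$$
Several variables can be coded by one. If $y$ does not occur in $t$, then $T_k(t)$ is equivalent to $\forall x\in W.\,\S^k\,t(x)\Downarrow\varepsilon$.

### 2.3 Discussion

The totality of the polytime functions is not enough to translate PV proofs. An induction step of PV calls functions, and in LAST each call adds modalities. The step then has the shape $A(y)\multimap\S^kA(S_iy)$, which light induction cannot iterate.

Our solution is to do all the modal work first. From the input we build a polynomial stock of lemmas, and then replay the PV proof at a single depth by consuming them.

## 3 Provability from resources

Fix a variable $n$, which will be the input word. For a formula $X$, define $L_mX$ by recursion on $m$, so that
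$$\vdash L_\varepsilon X,\qquad L_{S_im}X\dashv\vdash X\otimes L_mX.$$
We write $LX$ for $L_nX$. Intuitively, $L^kX$ consists of $|n|^k$ copies of $X$.

**Definition 1** *A formula $D(m)$ with free variables among $m,n$ is* inductive *if $\vdash D(\varepsilon)$ and $D(m)\vdash D(S_im)$ for both $i$. A* resource *is a formula $L^kD(n)$ with $D$ inductive and $k\ge0$. We write $\Vdash A$ if $X_1,\dots,X_r\vdash A$ for some resources $X_1,\dots,X_r$.*

The point is that $\Vdash$ has an induction rule with no modality in its conclusion.

**Lemma 3 (Closure)**

1. *If $\Vdash A_1,\dots,\Vdash A_r$ and $A_1,\dots,A_r\vdash B$, then $\Vdash B$.*
2. *If $\Vdash A$ and $x$ is not $n$, then $\Vdash\forall x.A$.*
3. *If $\Vdash A(\varepsilon)$ and $\Vdash A(m)\multimap A(S_im)$ for both $i$, then $\Vdash A(n)$.*

*Proof.* (1) follows by cuts. (2) holds because resources have no free variable other than $n$.

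For (3), let $\vec y$ be the free variables of $A$ other than $m,n$. Let $X_1,\dots,X_r$ be resources which prove the universal closures of both steps. Put
$$D(m):=L_mX_1\multimap\cdots\multimap L_mX_r\multimap\forall\vec y\,(A(\varepsilon)\multimap A(m)).$$
Clearly $\vdash D(\varepsilon)$. To derive $D(S_im)$ from $D(m)$, split each $L_{S_im}X_e$ into $X_e$ and $L_mX_e$. Give the $L_mX_e$ to $D(m)$, and use the $X_e$ to pass from $A(m)$ to $A(S_im)$.

So $D$ is inductive, and the resources $D(n),LX_1,\dots,LX_r$ prove $A(\varepsilon)\multimap A(n)$. ∎

We must now produce the resources. Say that $A$, with no free variable but $n$, is *available* if $n\in W\vdash\S^kA$ for some $k$. If $\S A$ is available, so is $A$. By light induction, $D(n)$ is available whenever $D$ is inductive.

**Lemma 4 (Coercion)**

1. *If $n\in W\vdash\S^kA$, the same holds for all larger $k$.*
2. *If $A_1,\dots,A_r$ are available and $A_1,\dots,A_r\vdash B$, then $B$ is available.*
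3. *If $D$ is inductive and $D(n)\Rightarrow C$ is available, then $C$ is available.*

*Proof.* (1) The formula $\S^e(m\in W)$ is inductive, so $n\in W\vdash\S^{e+1}(n\in W)$. Compose this with the given derivation placed under $\S^{e+1}$.

(2) By (1), choose the same $k$ for all the $A_e$. The formula $(m\in W)^{\otimes r}$ is inductive, so $n\in W\vdash\S(n\in W)^{\otimes r}$. The § rule then gives $n\in W\vdash\S^{k+1}B$.

(3) We have $\vdash\ !D(\varepsilon)$ and $!D(m)\vdash\ !D(S_im)$. Hence $(D(m)\Rightarrow C)\multimap C$ is inductive, and we conclude by (2). ∎

Item (3) is a dependent version of the first coercion of [3].

Call an operation $X\mapsto\mathcal A(X)$ on formulas *monoidal* if $X_1,\dots,X_r\vdash Y$ implies $\mathcal A(X_1),\dots,\mathcal A(X_r)\vdash\mathcal A(Y)$, for all $r\geq0$. We consider only operations given by a formula context with no free variable but $n$.

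**Lemma 25 (Nesting)** is the key step; we number it with the others as follows.

**Lemma 5 (Nesting)** *For every $k$, every monoidal $\mathcal A$ and every $Z$ with no free variable but $n$, the formula $\mathcal A(Z)\Rightarrow\S\mathcal A(L^kZ)$ is available.*

*Proof.* By induction on $k$, for all $\mathcal A$ and $Z$ at once. For $k=0$ the formula is a theorem.

For the step, put $\mathcal A'(X):=\mathcal A(Z)\Rightarrow\S\mathcal A(X)$. This operation is monoidal, by the § rule and by contraction and weakening on $!\mathcal A(Z)$.

Since $\mathcal A$ is monoidal, we have $\vdash\mathcal A(L_\varepsilon Z)$ and
$$\mathcal A(Z)\vdash\forall m\,(\mathcal A(L_mZ)\multimap\mathcal A(L_{S_im}Z)).$$
Light induction gives $n\in W\vdash\mathcal A'(LZ)$.

The induction hypothesis for $\mathcal A'$ and $LZ$ says that $\mathcal A'(LZ)\Rightarrow\S\mathcal A'(L^{k+1}Z)$ is available. By the ! rule and Lemma 4(2), so is $(n\in W)\Rightarrow\S\mathcal A'(L^{k+1}Z)$. By Lemma 4(3), $\S\mathcal A'(L^{k+1}Z)$ is available. Hence so is $\mathcal A'(L^{k+1}Z)$, which is the required formula. ∎

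**Theorem 6 (Supply)** *If $\Vdash A$ and $A$ has no free variable but $n$, then $n\in W\vdash\S^kA$ for some $k$.*

*Proof.* Take for $\mathcal A$ the identity and $Z=D(n)$. By Lemmas 5 and 4(3), every resource is available. Now apply Lemma 4(2). ∎

## 4 Properties of LAST

### 4.1 Short words

We define classes of words of length polynomial in $|n|$, on which $\Vdash$ allows both duplication and induction. A formula $A$ is *duplicable* if $\Vdash A\multimap A\otimes A$. Equalities are duplicable, and duplicable formulas are closed under $\otimes,\oplus,\exists$.

A *relation* is a formula $R(u,v)$, possibly with parameters. We write
$$R^\circ(u,v):=R(v,u),\qquad(R;Q)(u,v):=\exists w\,(R(u,w)\otimes Q(w,v)),$$
and $R\sqsubseteq Q$ for $\Vdash R(u,v)\multimap Q(u,v)$. Define $R^m$ by recursion on $m$, so that $R^\varepsilon$ is equivalent to equality and $R^{S_im}$ to $R^m;R$. Finally put
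$$R^\sharp:=(R;R)\oplus R^n\oplus((R^\circ)^n)^\circ.$$
The last summand makes $(R^\circ)^\sharp$ equivalent to $(R^\sharp)^\circ$.

**Lemma 7 (Simulation)**

1. *If $B;R\sqsubseteq Q;B$, then $B;R^\sharp\sqsubseteq Q^\sharp;B$.*
2. *If $R;B\sqsubseteq B;Q$, then $R^\sharp;B\sqsubseteq B;Q^\sharp$.*
3. *If $R$ is duplicable, so is $R^\sharp$.*

*Proof.* We first prove (1) and (2) with $n$ in place of $\sharp$. Apply Lemma 3(3) to the inclusion for exponent $m$, universally quantified over $u,v$. The steps are
$$B;R^m;R\ \multimap\ Q^m;B;R\ \multimap\ Q^m;Q;B,$$
$$R^m;R;B\ \multimap\ R^m;B;Q\ \multimap\ B;Q^m;Q,$$
and each uses the induction hypothesis once.

Taking converses exchanges (1) and (2), which settles the third summand. For the first summand, use the assumption twice.

For (3), apply Lemma 3(3) to $\forall u,v\,(R^m(u,v)\multimap R^m(u,v)^{\otimes2})$, and likewise for $R^\circ$. ∎

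Taking equality for $B$ shows that $\sharp$ is monotone.

**Definition 2** *Let $P_0(u,v):=(v=u\oplus v=S_0u\oplus v=S_1u)$ and $P_{j+1}:=P_j^\sharp$. A word is* short of level $j$ *if it satisfies $\mathrm{Sh}_j(x):=P_j(\varepsilon,x)$.*

For a tuple, $\mathrm{Sh}_j(\vec x)$ is the tensor of the $\mathrm{Sh}_j(x_e)$.

**Lemma 8 (Short words)**

1. *$\mathrm{Sh}_j(x)$ is duplicable. We have $\Vdash\mathrm{Sh}_j(\varepsilon)$, $\ \Vdash\mathrm{Sh}_1(n)$ and $\Vdash\mathrm{Sh}_j(x)\multimap\mathrm{Sh}_{j+1}(x)\otimes\mathrm{Sh}_{j+1}(S_ix)$.*
2. *$\Vdash\mathrm{Sh}_j(S_ix)\multimap\mathrm{Sh}_j(x)$.*
3. *Let $H$ be duplicable, with $x$ not free. If $\Vdash H\multimap A(\varepsilon)$ and $\Vdash H\otimes\mathrm{Sh}_j(S_ix)\otimes A(x)\multimap A(S_ix)$ for both $i$, then $\Vdash H\otimes\mathrm{Sh}_j(x)\multimap A(x)$.*
4. *$\Vdash\mathrm{Sh}_j(x)\multimap x\in W$.*
5. *$\Vdash\mathrm{Sh}_j(u)\otimes\mathrm{Sh}_j(v)\multimap u=v\oplus(\neg\,u=v)^{\otimes2}$.*

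*Proof.* (1) Each $P_j$ is duplicable by Lemma 7(3). It is also reflexive, and $P_j\sqsubseteq P_j;P_j\sqsubseteq P_{j+1}$. The formula $P_0^m(\varepsilon,m)$ is inductive, which gives $\Vdash\mathrm{Sh}_1(n)$.

(2) We have $P_0;P_0^\circ\sqsubseteq P_0^\circ;P_0$. Indeed, suppose $P_0(u,w)$ and $P_0(v,w)$. If $w=u$, then $v$ is a common predecessor of $u$ and $v$. If $w=v$, then $u$ is one. Otherwise $u=v$ by freeness.

Lemma 7(2) gives $P_j;P_0^\circ\sqsubseteq P_0^\circ;P_j$. So $\mathrm{Sh}_j(S_ix)$ yields $w$ with $P_0(w,\varepsilon)$ and $P_j(w,x)$, and necessarily $w=\varepsilon$.

(3) Put $A'(x):=H\otimes\mathrm{Sh}_j(x)\multimap A(x)$. By duplication and (2), we have $\Vdash A'(\varepsilon)$ and $\Vdash A'(x)\multimap A'(S_ix)$. Apply Lemma 7(1) $j$ times, starting from $R=P_0$, $\ B(u,v)=A'(v)$ and $Q=\top$. This gives $\Vdash\mathrm{Sh}_j(x)\multimap A'(x)$. Duplicate $\mathrm{Sh}_j(x)$ to conclude.

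(4) This is an instance of (3).

(5) By (3), a short word is $\varepsilon$ or has the form $S_iw$. Now apply (3) to
$$A(u):=\forall v\,(\mathrm{Sh}_j(v)\multimap u=v\oplus(\neg\,u=v)^{\otimes2}),$$
distinguishing cases on $v$. Freeness decides all cases except the comparison of $S_iu$ with $S_iw$. There we use (2) and one application of $A(u)$ to $w$. ∎

### 4.2 Expressiveness

We first bound the values of the basic functions.

**Lemma 9 (Growth)**

1. *$\Vdash\mathrm{Sh}_j(x)\otimes\mathrm{Cat}(x,y,v)\multimap P_j(y,v)$.*
2. *$\Vdash\mathrm{Sh}_j(x)\otimes\mathrm{Sh}_j(y)\otimes\mathrm{Rep}(x,y,v)\multimap\mathrm{Sh}_{2j}(v)$.*
3. *$\Vdash\mathrm{Sh}_j(x)\otimes\mathrm{Drop}(x,y,\varepsilon)\multimap\mathrm{Sh}_j(y)$.*

*Proof.* In each case, unfolding the graph once gives $P_0;B\sqsubseteq B;Q$, with the following choices:

- $B(x,v)=\mathrm{Cat}(x,y,v)$ and $Q=P_0$;
- $B(x,v)=\mathrm{Sh}_j(y)\otimes\mathrm{Rep}(x,y,v)$ and $Q=P_j$, using (1);
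- $B(x,v)=\mathrm{Drop}(x,y,v)$ and $Q=P_0^\circ$, since $\mathrm{Tl}(z,v)\vdash P_0(v,z)$.

Apply Lemma 7(2) $j$ times. From $\mathrm{Sh}_j(x)$ and $B(x,v)$ we obtain $z$ with $B(\varepsilon,z)$, and respectively $P_j(z,v)$, $P_{2j}(z,v)$ and $P_j(v,z)$. The base equations identify $z$ as $y$, $\varepsilon$ and $y$. ∎

Let $V_r(t,v)$ be $\big(t\Downarrow v\otimes\forall v'(t\Downarrow v'\multimap v'=v)\big)^{\otimes r}$. It supplies $r$ copies of the fact that $v$ is the unique value of $t$.

**Lemma 10 (Computation)** *For every PV term $t(\vec x)$ and every $j$ there is $l$ such that, for all $r$,*
$$\Vdash\mathrm{Sh}_j(\vec x)\multimap\exists v\,(\mathrm{Sh}_l(v)\otimes V_r(t,v)).$$

*Proof.* By induction on the symbols and, for a given set of symbols, on the term. Variables, $\varepsilon$ and $S_i$ are immediate.

For $f(\vec t\,)$, compute values $\vec w$ of the arguments and then a value $v$ of $f(\vec w)$, each with $r$ copies. One copy for each argument and one for $f(\vec w)$ give one copy for $f(\vec t\,)$.

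For a new symbol $f$ we use the following principle. Let $H(\vec y)$ be duplicable and let $J$ be any formula. Suppose that
$$\Vdash H\multimap\exists v\,(J(v)\otimes V_r(t_\varepsilon,v)),$$
$$\Vdash H\otimes\mathrm{Sh}_j(x)\otimes J(z)\multimap\exists v\,(J(v)\otimes V_r(t_i,v)).$$
Then $\Vdash H\otimes\mathrm{Sh}_j(x)\multimap\exists v\,(J(v)\otimes V_r(f(x,\vec y),v))$.

This follows from Lemma 8(2,3). In the step, one copy for $f(x,\vec y)$ and one for $t_i$ give one for $f(S_ix,\vec y)$. Existence is obtained by folding the graph. Uniqueness is obtained by unfolding it, identifying the recursive value, and then identifying the value of $t_i$.

(Case 1) $f$ is tl, if or drop. Treat them in this order, with $H=\mathrm{Sh}_j(\vec y)$ and $J=\mathrm{Sh}_j$. This gives $l=j$.

(Case 2) $f$ is cat. With $H=J=\top$ we get a value for short $x$ and *arbitrary* $y$. If $y$ is short too, an extra copy and Lemma 9(1) show that the value has level $j+1$.

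(Case 3) $f$ is rep. Take $H=\mathrm{Sh}_j(y)$ and $J=\top$. The step holds by Case 2, which puts no condition on the second argument. An extra copy and Lemma 9(2) give level $2j$.

(Case 4) $f$ is defined by limited recursion. Choose $l\geq j$ bounding the levels of $t_\varepsilon,k_0,k_1$ on arguments of level $j$. Take $H=\mathrm{Sh}_j(\vec y)$ and $J=\mathrm{Sh}_l$. By the induction hypothesis $t_i$ has a value $v$, and it remains to derive $\mathrm{Sh}_l(v)$.

Unfold an extra copy of $t_i\Downarrow v$. By uniqueness, both occurrences of $h_i$ have the same value $a$. Both occurrences of $k_i$ have the same value $c$, which has level $l$. Unfolding the graph of if gives either $v=c$, or $v=a$ together with $\mathrm{Drop}(c,a,\varepsilon)$. In the second case apply Lemma 9(3). ∎

We can now import classical reasoning.

**Theorem 11 (Completeness)** *If PV proves $t(x,g(x))=\varepsilon$, then $\Vdash\exists y\in W.\,t(n,y)\Downarrow\varepsilon$.*

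*Proof.* Consider the first-order language with $\varepsilon,S_0,S_1$, equality, and predicate symbols standing for the following formulas:
$$\mathrm{Sh}_j(x),\qquad F_j(\vec x,v):=\mathrm{Sh}_j(\vec x)\otimes F(\vec x,v),$$
$$\mathrm{Ne}_j(u,v):=\mathrm{Sh}_j(u)\otimes\mathrm{Sh}_j(v)\otimes\neg\,u=v.$$

All of them are duplicable. For $F_j$, use Lemma 10 with $r=3$: one copy identifies $v$, and the other two give $F(\vec x,v)$ twice. For $\mathrm{Ne}_j$, use Lemma 8(5).

A *positive* formula is built from atoms, truth and falsity by $\wedge,\vee,\exists$. We read these in LAST as $\top,\mathbf 0,\otimes,\oplus,\exists$. Let $\Theta$ be the set of implications $\varphi\to\psi$ between positive formulas, in variables other than $n$, such that $\Vdash\varphi\multimap\psi$.

Positive formulas are duplicable. So, by Lemma 3(1,2), $\Theta$ is closed under the rules of coherent logic. These rules are complete for classical models [14, D1.5]. Hence:

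> (∗) an implication between positive formulas which holds in all classical models of $\Theta$ belongs to $\Theta$.

In such a model let $K$ be the union of the sets $\mathrm{Sh}_j$. By Lemma 8, $K$ contains $\varepsilon$ and is closed under the $S_i$. By Lemma 10, the union of the $F_j$ is a total function on $K$, which we take to interpret $f$. We claim that $K$ is a model of PV.

For a term $s$, let $s\Downarrow_jv$ be $s\Downarrow v$ with each graph $F$ replaced by $F_l$. Here $l$ bounds the levels of all subterms on arguments of level $j$. This positive formula implies $s\Downarrow v$. On arguments of level $j$ it defines the value of $s$ in $K$, in every model of $\Theta$.

*Freeness and equations.* Freeness belongs to $\Theta$ by Proposition 1. Folding the graph shows that $\Theta$ contains
$$F_j(x,\vec y,z)\wedge t_i\Downarrow_lv\ \to\ F_{j+1}(S_ix,\vec y,v)$$
for all $j,l$, and similarly for $t_\varepsilon$. So the defining equations hold in $K$.

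*Induction.* Fix a quantifier-free $\varphi(x,\vec y)$ and a level $j$. Using the formulas $s\Downarrow_{j+1}v$, equality and Ne, form positive $\varphi^+$ and $\varphi^-$ which define $\varphi$ and its negation on arguments of level $j+1$, in every model. Put
$$\psi(x):=\varphi^+(x)\vee\varphi^-(\varepsilon)\vee\exists z\,\big(\mathrm{Sh}_j(z)\wedge\varphi^+(z)\wedge(\varphi^-(S_0z)\vee\varphi^-(S_1z))\big),$$
and $H:=\mathrm{Sh}_j(\vec y)$. The implications
$$H\to\psi(\varepsilon),\qquad H\wedge\mathrm{Sh}_j(S_ix)\wedge\psi(x)\to\psi(S_ix)$$
hold in every model, so they belong to $\Theta$ by (∗). By Lemma 8(3), so does $H\wedge\mathrm{Sh}_j(x)\to\psi(x)$. As $j$ is arbitrary, the induction axiom for $\varphi$ holds in $K$. This proves the claim.

It follows that $t(x,g(x))=\varepsilon$ holds in $K$. Let $l\ge1$ bound the level of $g$ on arguments of level 1. By (∗), $\Theta$ contains
$$\mathrm{Sh}_1(x)\to\exists y\,(\mathrm{Sh}_l(y)\wedge t(x,y)\Downarrow_l\varepsilon).$$
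Instantiate $x$ by $n$ and apply Lemma 8(1,4). ∎

### 4.3 Normalization

For the converse we normalize inside $S^1_2$. The known bounds [18, 19] concern proof terms with formulas erased. Here we must keep the formulas, and substitution can make them exponentially large. We therefore evaluate only closed proofs, one level at a time, and we share set terms.

**Tables.** A *table* is a list of definitions $c:=t$, where $t$ is a closed term over earlier constants. We write $A\approx B$ if $A$ and $B$ are equal after unfolding the table.

Constants are closed. So, with de Bruijn indices, a formula over a table is an acyclic graph, and $\approx$ is equality of the unfolded trees. This is decided in polynomial time by comparing pairs of nodes bottom up.

Paths in these trees have polynomial length. By induction on that length, $S^1_2$ proves that the test succeeds if and only if the two trees agree along every path. It therefore proves that $\approx$ is a congruence, passes to corresponding subexpressions, is preserved by substituting $\approx$-equal terms, and is unaffected by extending the table.

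**Proofs.** We use the light affine lambda-terms of [18], with the quantifier and membership rules made explicit. Here $\dagger$ is ! or §:
$$p,q::=\xi\mid\lambda\xi.p\mid p\,q\mid\Lambda x.p\mid p\,t\mid\mathsf{in}\,p\mid\mathsf{out}\,p\mid\dagger p\mid\mathsf{let}\ q\ \mathsf{be}\ \dagger\xi\ \mathsf{in}\ p$$
The constructs $\mathsf{in}$ and $\mathsf{out}$ pass between $A[t/x]$ and $t\in\{x|A\}$. A term $\dagger p$ is a *box*, and proves $\dagger A$ if $p$ proves $A$. In a let, $q$ proves $\dagger A$ and $\xi$ has formula $A$.

To observe results, we add set constants $o_0,o_1,o_2$ with no membership rules. For a given formula $C(y)$ we also add three introduction rules:

- $\mathsf{nil}$ proves $\varepsilon\in o_1$;
- $\mathsf{cons}_i\,p$ proves $S_it\in o_1$ if $p$ proves $t\in o_1$;
- $\mathsf{pack}\,p$ proves $\varepsilon\in o_2$ if $p$ proves $C(t)$.

A *proof* over a table is a term in which each node is labelled with a correct instance of its natural deduction rule. Premises must match the conclusions of the children up to $\approx$, and variables must match their binders up to $\approx$. Besides the eigenvariable condition, we require:

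- (V1) A $\lambda$-bound variable occurs at most once, with no box between it and its binder.
- (V2) Exactly one box separates each occurrence of a let-bound variable from its binder. If the binder is $\S\xi$, there is at most one occurrence and the box is a §-box.
- (V3) A !-box has at most one occurrence of a free proof variable.

Being a proof is decidable in polynomial time. A proof is *closed* if it has no free variable of either kind.

Derivations translate into proofs rule by rule, in polynomial time and verifiably in $S^1_2$. Cuts and left rules become $\lambda$-redexes. Modal rules become boxes preceded by lets. Contraction becomes $\mathsf{let}\ \xi\ \mathsf{be}\ !\zeta\ \mathsf{in}\ (\lambda\xi_1.\lambda\xi_2.p)\,(!\zeta)\,(!\zeta)$. A derivation of a sentence gives a closed proof, once any remaining free set variables are replaced by $o_0$.

A *value* is a term of the form $\lambda\xi.p$, $\Lambda x.p$, $\mathsf{in}\,p$, $\dagger p$, $\mathsf{pack}\,p$ or $\mathsf{nil}$, or $\mathsf{cons}_i$ applied to a value.

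**Lemma 12 (Evaluation)** *$S^1_2$ proves that every closed proof of $A$ yields a closed value proving $A$, over an extended table. Hence it proves:*

1. *there is no closed proof of $\mathbf 0$;*
2. *if $\S A$ has a closed proof, so has $A$.*

*Proof.* The reduction rules are
$$(\lambda\xi.p)\,q\to p[q/\xi],\qquad\mathsf{let}\ \dagger q\ \mathsf{be}\ \dagger\xi\ \mathsf{in}\ p\to p[q/\xi],$$
$$\mathsf{out}(\mathsf{in}\,p)\to p,\qquad(\Lambda x.p)\,t\to p[c/x].$$
The last rule adds a new entry $c:=t$ to the table. We reduce in the contexts
$$E::=[\,]\mid E\,q\mid E\,t\mid\mathsf{out}\,E\mid\mathsf{let}\ E\ \mathsf{be}\ \dagger\xi\ \mathsf{in}\ p\mid\mathsf{cons}_i\,E.$$
The hole is under no binder and in no box. So the substituted $q$ and $t$ are closed.

*Progress.* Descend from the root along these contexts. We never reach a variable. An introduction that is the major premise of an elimination matches it, by the properties of $\approx$. So a closed proof is either a value or has a redex in such a context.

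*Subject reduction.* Substituting a closed proof affects neither (V1)–(V3) nor the eigenvariable condition for the remaining variables. Substituting $c$ for $x$ preserves rule instances and $\approx$.

The conclusion is preserved up to $\approx$. This is immediate for the first two rules. For the last two, use the fact that $A\approx A'$ and $t\approx t'$ imply $A[t/x]\approx A'[t'/x]$.

*Length.* Let $s$ be the initial number of nodes. By (V1) and (V2), each step decreases the number of nodes outside boxes. So there are at most $s$ steps.

*Size.* Only the reduction of a !-let can add nodes. Call a box *outer* if it lies in no other box. By (V2), no step creates an outer box. After $e$ steps the following invariants hold:

- The variables bound outside all boxes have at most $s$ occurrences in total, because only closed terms are copied.
- An outer !-box which is not closed under proof variables has at most $s$ nodes. Indeed, by (V3), its first substitution closes it.
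- Every outer !-box has at most $(e+1)s$ nodes. Indeed a step puts at most one copy of the content of an outer !-box into a box of the previous kind.

Each step thus adds at most $s^2(s+1)$ nodes, and there are never more than $3s^4$. Labels are only copied, or changed by renaming a variable into a constant. The table gains at most one label per step.

Evaluation is therefore a polytime function, and all the invariants are polytime predicates. So $S^1_2$ proves them by induction on the number of steps.

For (1), a closed proof of $\mathbf 0$ gives one of $t_0\in o_0$, and no value has this conclusion. For (2), a closed value proving $\S A$ is a box, and its content is a closed proof of $A$. ∎

**Lemma 13 (Numerals)** *For each PV term $t(\vec x)$, $S^1_2$ proves that for all words $\vec a$ there are derivations of $\vdash\underline{a_e}\in W$ and of $t(\underline{\vec a})\Downarrow v\vdash v=\underline b$, where $b=t(\vec a)$.*

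*Proof.* The first derivations use one successor step per letter. For the second, argue by external induction on symbols and terms. Composition is handled by cuts.

For a symbol $f$, the derivation at $S_ia$ is built from one copy of the derivation at $a$ and one derivation for $t_i$. They are joined by a fixed derivation, instantiated with numerals, which unfolds the graph and uses freeness. Each letter adds a polynomial amount. So the construction is a polytime recursion, and its correctness follows by induction on notation. ∎

**Theorem 14 (Soundness)** *For each $t$ and $k$, $S^1_2$ proves: if $T_k(t)$ has a derivation, then $\forall a\exists b.\,t(a,b)=\varepsilon$.*

*Proof.* Argue in $S^1_2$. Fix $a$, and let $C(y):=y\in W\otimes t(\underline a,y)\Downarrow\varepsilon$. By Lemma 13 there is a closed proof of $\S^k\exists y.C$. Applying Lemma 12(2) $k$ times gives one of $\exists y.C$.

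Using $\mathsf{pack}$ we obtain a closed proof of $\varepsilon\in o_2$. Its value is $\mathsf{pack}\,p$, where $p$ is a closed proof of $C(u)$ for some $u$. So $u\in W$ and $t(\underline a,u)\Downarrow\varepsilon$ both have closed proofs.

Instantiate the definition of $W$ by $o_1$, with $\mathsf{nil}$ and $\mathsf{cons}_i$ for the base and the steps. This gives a closed proof of $\S(u\in o_1)$, hence of $u\in o_1$. Its value is a chain of $\mathsf{cons}_i$ ending in $\mathsf{nil}$. By induction along the chain, $u\approx\underline b$ for the word $b$ which it spells.

We thus have a closed proof of $t(\underline a,\underline b)\Downarrow\varepsilon$. If $t(a,b)\neq\varepsilon$, then Lemma 13 and freeness give a closed proof of $\mathbf 0$. This contradicts Lemma 12(1). ∎

### 4.4 Main results

**Theorem 15 (Theorems of LAST)** *For every PV term $t(x,y)$ the following are equivalent:*

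1. *LAST proves $T_k(t)$ for some $k$;*
2. *PV proves $\forall x\exists y.\,t(x,y)=\varepsilon$;*
3. *$S^1_2$ proves $\forall x\exists y.\,t(x,y)=\varepsilon$.*

*Proof.* (2) and (3) are equivalent by Theorem 2. They imply (1) by Theorems 2, 11 and 6. Finally, (1) implies (3) by Theorem 14, since $S^1_2$ verifies any given derivation. ∎

For instance, LAST proves the soundness of extended Frege proofs, because PV does [7]. It does not prove, in the form $T_k$, the consistency of Robinson's arithmetic, because even $I\Delta_0+\exp$ does not [21].

For a Turing machine $M$, let $\mathrm{run}_M(x,y)$ be the usual term which equals $\varepsilon$ when $y$ codes a halting computation of $M$ on $x$.

**Corollary 16 (Algorithms)** *LAST proves $T_k(\mathrm{run}_M)$ for some $k$ if and only if there is a polynomial $p$ such that PV proves that $M$ halts within $p(|x|)$ steps on every input $x$.*

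*Proof.* Apply Theorems 15 and 2. In one direction, PV bounds the length of the witness $g(x)$ by a polynomial. In the other, PV constructs the computation from the bound. ∎

Let $\mathrm{prf}(x)$ be the usual proof checker, which returns $S_1\varepsilon$ if $x$ codes a LAST derivation of $\vdash\mathbf 0$, and $\varepsilon$ otherwise. Put $\mathrm{Proof}(x):=\mathrm{prf}(x)\Downarrow S_1\varepsilon$.

**Theorem 17 (Self-verification)** *For some $k$, LAST proves $\forall x\in W.\,\S^k\,\neg\mathrm{Proof}(x)$. For each fixed $d$, the same holds for derivations of $\vdash\S^d\mathbf 0$, with $k$ depending on $d$.*

*Proof.* By Lemma 12(1) and Theorem 2, PV proves $\mathrm{prf}(x)=\varepsilon$. By Theorem 11, $\Vdash\mathrm{prf}(n)\Downarrow\varepsilon$. Lemmas 8(1) and 10 show that this value is unique, so $\Vdash\neg\mathrm{Proof}(n)$. Apply Theorem 6.

For $\S^d\mathbf 0$, first use Lemma 12(2) $d$ times. ∎

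**Remark 18** *Sections 3, 4.1 and 4.2 need ! only in the form $\Rightarrow$, applied to arguments with at most one hypothesis. These are the restrictions of DLAL. So the same theorems are obtained in the subsystem of LAST built on DLAL.*

## 5 Discussion on the consistency statement

Theorem 17 uses the standard proof checker, with no built-in consistency test. It ranges over all derivations, written as trees, with cuts and with any modal depth. Its prefix $\S^k$ is the one which appears in the totality statements of [19]. By Theorem 15, only true sentences are provable in this form.

The prefix also explains why Gödel's argument does not apply. Each depth has its own Gödel sentence, which becomes provable at a greater depth.

**Proposition 19** *For every $k$ there is a term $t(x)$ such that LAST does not prove $T_k(t)$, but proves $T_{k'}(t)$ for some $k'>k$.*

*Proof.* By diagonalization, choose $t$ such that PV proves that $t(x)=\varepsilon$ if and only if $x$ is not a derivation of $T_k(t)$.

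By Theorem 14, $S^1_2$ proves that if $x$ is such a derivation, then $t(x)=\varepsilon$. So it proves $t(x)=\varepsilon$ outright. In particular $T_k(t)$ has no derivation.

By Theorem 15 some $T_{k'}(t)$ has one, and $k'>k$ by Lemma 4(1). ∎

So no fixed depth suffices in Theorem 15, even for universal sentences.

## 6 Conclusion and perspectives

We have shown that LAST and PV prove the same $\forall\exists$ sentences with polytime matrix. This identifies the algorithms that LAST certifies, and shows that it proves its own consistency. The severe form of light induction costs no such theorem, because the copies needed by nested inductions can all be produced in advance.

Three questions seem worth pursuing. The first is to describe the theorems at each fixed depth $k$. The second is to find the arithmetical counterpart of sentences with more quantifier alternations. The third is whether the set theory built on Elementary affine logic corresponds in the same way to elementary arithmetic.

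## References

[1] A. Asperti and L. Roversi. Intuitionistic light affine logic. *ACM Trans. Comput. Logic* 3(1), 2002.

[2] P. Baillot and A. Das. Free-cut elimination in linear logic and an application to a feasible arithmetic. *CSL*, 2016.

[3] P. Baillot and K. Terui. Light types for polynomial time computation in lambda-calculus. *LICS*, 2004.

[4] L. Beklemishev and D. Shamkanov. Some abstract versions of Gödel's second incompleteness theorem based on non-classical logics. In *Liber Amicorum Alberti*, 2016.

[5] S. Bellantoni and M. Hofmann. A new "feasible" arithmetic. *J. Symbolic Logic* 67(1), 2002.

[6] S. Buss. *Bounded Arithmetic*. Bibliopolis, 1986.

[7] S. Cook. Feasibly constructive proofs and the propositional calculus. *STOC*, 1975.

[8] S. Cook and A. Urquhart. Functional interpretations of feasibly constructive arithmetic. *Ann. Pure Appl. Logic* 63, 1993.

[9] U. Dal Lago and M. Gaboardi. Linear dependent types and relative completeness. *Log. Methods Comput. Sci.* 8(4), 2012.

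[10] J.-Y. Girard. Light linear logic. *Inform. and Comput.* 143, 1998.

[11] J.-Y. Girard, A. Scedrov and P. Scott. Bounded linear logic. *Theoret. Comput. Sci.* 97, 1992.

[12] V. N. Grishin. Predicate and set-theoretic calculi based on logic without contractions. *Math. USSR Izvestiya* 18, 1982.

[13] M. Hofmann. Linear types and non-size-increasing polynomial time computation. *Inform. and Comput.* 183, 2003.

[14] P. Johnstone. *Sketches of an Elephant*, vol. 2. Oxford University Press, 2002.

[15] Y. Lafont. Soft linear logic and polynomial time. *Theoret. Comput. Sci.* 318, 2004.

[16] E. Nelson. *Predicative Arithmetic*. Princeton University Press, 1986.

[17] F. Pakhomov. A weak set theory that proves its own consistency. Preprint, 2019.

[18] K. Terui. Light affine lambda calculus and polytime strong normalization. *LICS*, 2001.

[19] K. Terui. Light affine set theory: a naive set theory of polynomial time. *Studia Logica* 77, 2004.

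[20] K. Terui. On the consistency of naive set theories over substructural and fuzzy logics. *FSCD*, 2026.

[21] A. Wilkie and J. Paris. On the scheme of induction for bounded arithmetic formulas. *Ann. Pure Appl. Logic* 35, 1987.

[22] D. Willard. Self-verifying axiom systems, the incompleteness theorem and related reflection principles. *J. Symbolic Logic* 66(2), 2001.
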